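\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Mfg}{\mathcal M_{\mathrm{fg}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the weighting of $U(\mathfrak h)$-finite modules over $\mathfrak{sl}(2)$}
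\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the weighting of every $\mathfrak{sl}(2)$-module that is finitely generated over $U(\mathfrak h)$, where $\mathfrak h$ is a Cartan subalgebra. The answer was known for free modules with a central character, whose weightings are direct sums of coherent families of degree $1$. In general the summands have arbitrary degree, and in the regular integral case they are indexed by strings and bands. We realize each summand by an explicit module, find all isomorphisms between the resulting direct sums, and characterize the coherent families that are weightings of $U(\mathfrak h)$-free modules.
\end{abstract}

\maketitle

\section*{Introduction}

The weighting functor $\W$ replaces a module by the direct sum of its fibres over $\mathfrak h^*$. It was suggested by Mathieu and introduced by Nilsson \cite{Nil}, and it sends $U(\mathfrak h)$-free modules of finite rank to coherent families in the sense of \cite{Mat}. Mendon\c ca \cite{Me} studied it on the larger category of modules that are finitely generated over $U(\mathfrak h)$. In these works the weighting is mainly used through its semisimplification.

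For $\mathfrak{sl}(2)$, Grantcharov, Nguyen and Zhao \cite[Theorem 2.11]{GNZ} determined $\W(M)$ itself when $M$ is free of finite rank \emph{and has a central character}. They showed that it is a direct sum of copies of four coherent families of degree $1$, and computed the multiplicities. In this paper we remove both the central character hypothesis and the freeness hypothesis, and we determine the image of $\W$.

Our first result, Theorem \ref{main}, decomposes $\W(M)$ for an arbitrary $U(\mathfrak h)$-finite module $M$. One reduces at once to a single generalized central character. If it is not regular integral, the summands are versions of the four families in which the parameter is replaced by a Jordan block. If it is regular integral, then
$$
\W(M)\simeq\bigoplus_m\F_-(m)^{\oplus k_m}\oplus\bigoplus_m\F_+(m)^{\oplus r_m}\oplus\bigoplus_j\F(Z_j),
$$
where $\F_\pm(m)$ are of Jordan block type and the $Z_j$ are string and band representations of a quiver with three vertices. The summands are read off from the Jordan type of the Casimir element and from finite-dimensional quotients $M/e^kM$. The bands depend on a continuous parameter, which is already visible in rank $2$ (Example \ref{rank2}). For free $M$, a decomposition into families of degree $1$ exists only when the Casimir element acts semisimply (Corollary \ref{degreeone}).

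Every summand is the weighting of an explicit module. Theorem \ref{iso} lists all isomorphisms between direct sums of these summands, so the two theorems classify the weightings up to isomorphism. Theorem \ref{image} then gives an intrinsic test for a coherent family to be the weighting of a free module. Besides conditions on Jordan types and dimensions, the test involves a symmetry between the two ends of the integral weight string.

The main step is a normal form for the completions of $M$ at the weights where $e$ need not be invertible. After trivial summands are split off, the relevant power of $e$ takes the form $t-y$, where $t$ is a local coordinate and $y$ is a constant matrix. This is a Weierstrass preparation argument, and factorizations of this shape are familiar from Kn\"orrer's work \cite{Kn}. The use of completions is close in spirit to the local types of difference equations in \cite{HC}. We rely on the classification of modules over string algebras \cite{GP,BR}. The passage between our quiver and the Gelfand quiver is a case of the skew group construction \cite{RR}; see \cite{BG}, which also treats the classification of representations of the Gelfand quiver, due to Bondarenko and Crawley-Boevey. That classification is not needed here.

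Section 1 attaches local diagrams to a module. Section 2 constructs the standard modules. Section 3 proves the decomposition theorem, and Section 4 describes the image of $\W$.

\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\C$. As in \cite{GNZ}, we use a basis of $\mathfrak{sl}(2)$ with $[h,e]=e$, $[h,f]=-f$, $[e,f]=2h$, and the Casimir element
$$c=(2h+1)^2+4fe=(2h-1)^2+4ef.$$
Let $\Mfg$ be the category of modules that are finitely generated over $U(\mathfrak h)=\C[h]$, and $\M$ its subcategory of $\C[h]$-free modules. The weighting of $M$ is
$$\W(M)=\bigoplus_{\lambda\in\C}M/(h-\lambda)M,$$
with the induced action. A \emph{coherent family of degree $n$} is a weight module whose weight spaces $\F_\lambda$, $\lambda\in\C$, all have dimension $n$, and for which the trace of $c$ on $\F_\lambda$ is polynomial in $\lambda$.

We write $N_m$ for the nilpotent Jordan block of size $m$. For a finite-dimensional space $V$, an element $v=\sum h^kv_k\in V[h]$ and $a\in\End V$, put $v(a)=\sum a^kv_k$. The map $v\mapsto v(a)$ identifies $V[h]/(h-a)V[h]$ with $V$. The same notation and statement apply to $V[[t]]$ when $a$ is nilpotent.

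The next lemma is due to Plaza Mart\'in and Tejero Prieto \cite{PT} in the torsion-free case. We include a short proof.

\begin{lemma}
Every $M\in\Mfg$ is killed by a nonzero element of $\C[c]$.
\end{lemma}

\begin{proof}
The torsion submodule of $M$ is finite dimensional, so it suffices to consider $M'=\C(h)\otimes_{\C[h]}M$. On $M'$ the operators $e,f$ are semilinear and $c$ is linear. Suppose that $w\ne0$ and $cw=(2h+2k+1)^2w$ with $k\in\Z_{\ge0}$. Then $efw\ne0$, and $fw$ is an eigenvector of $c$ with eigenvalue $(2h+2k+3)^2$. This would give infinitely many eigenvalues, so no such $w$ exists. The case $k=0$ shows that $e$ is injective, hence bijective, on $M'$. As $e$ commutes with $c$, the minimal polynomial of $c$ over $\C(h)$ is invariant under $h\mapsto h-1$. Its coefficients are therefore constant.
\end{proof}

Thus $M$ is the finite direct sum of the generalized eigenspaces of $c$. \emph{From now on all modules are killed by a power of $c-\ell^2$}, where $\ell=2\alpha-1$ is fixed and $\ell\notin\Z_{<0}$. We distinguish the \emph{nonintegral} case $\ell\notin\Z$, the \emph{singular} case $\ell=0$, and the \emph{resonant} case $\ell\in\Z_{\ge1}$. Put $I=\{1-\alpha,2-\alpha,\dots,\alpha-1\}$ in the resonant case and $I=\varnothing$ otherwise.

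Let $x$ be the nilpotent operator, a power series in $c-\ell^2$, defined by
\begin{equation}\label{x}
c=(\ell+2x)^2\quad(\ell\ne0),\qquad c=4x\quad(\ell=0).
\end{equation}
A \emph{type} is a finite-dimensional $\C[x]$-module on which $x$ is nilpotent. It is a direct sum of blocks $B_m=\C[x]/(x^m)$. The \emph{generic type} $B(M)$ of $M\in\Mfg$ is the Jordan type of $x$, or equivalently of $c$, on $\C(h)\otimes_{\C[h]}M$.

\subsection{Completions and diagrams}
Let $\OO=\C[[t]]$ and $M\in\Mfg$. The completion $L_\lambda=\varprojlim M/(h-\lambda)^kM$ is a finitely generated $\OO[x]$-module, with $t$ acting as $h-\lambda$, and $L_\lambda/tL_\lambda=\W(M)_\lambda$. The maps $e:L_\lambda\to L_{\lambda+1}$ and $f:L_{\lambda+1}\to L_\lambda$ are $\OO[x]$-linear. Both of their composites equal
$$\Delta_\lambda=\tfrac14c-(\lambda+\tfrac12+t)^2.$$
For $\ell\ne0$ we have $\Delta_\lambda=(\alpha-1-\lambda+x-t)(\alpha+\lambda+x+t)$. In all cases $\Delta_\lambda$ is invertible unless $\lambda\in\{-\alpha,\alpha-1\}$. We call these values the \emph{breaks}.

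\begin{definition}
In both of the following, all terms are finitely generated $\OO[x]$-modules with $x$ nilpotent, all maps are $\OO[x]$-linear, and each \emph{end} $L_\pm$ has the form $B[[t]]$ for a type $B$.
\begin{itemize}
\item[(i)] A \emph{one-step diagram} for $\varphi\in\{x+t,\ x-t,\ x-t^2\}$ consists of maps $g:L_-\to L_+$ and $g':L_+\to L_-$ with $g'g=\varphi$ and $gg'=\varphi$.
\item[(ii)] A \emph{two-step diagram} consists of maps
$$
L_-\ \overset{e_1}{\underset{f_1}{\rightleftarrows}}\ L_0\ \overset{e_2}{\underset{f_2}{\rightleftarrows}}\ L_+
$$
such that $f_1e_1$ and $e_1f_1$ equal $x+t$, while $f_2e_2$ and $e_2f_2$ equal $x-t$. Here we put $g=e_2e_1$, $g'=f_1f_2$ and $\varphi=x^2-t^2$, so again $g'g=\varphi$ and $gg'=\varphi$.
\end{itemize}
We denote by $D_+(B)$ the diagram whose terms are all $B[[t]]$ and whose rightward maps are the identity. The diagram $D_-(B)$ is defined likewise, with leftward maps equal to the identity.
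\end{definition}

To obtain the diagrams of $M$, take the maps $e,f$ at the breaks and, if $\ell\ne0$, divide $f$ by the invertible factor of $\Delta_\lambda$. In the nonintegral case the breaks lie in different cosets of $\Z$, and we get one-step diagrams for $x+t$ and $x-t$. In the singular case we get a one-step diagram for $x-t^2$. In the resonant case we get a two-step diagram with $L_-=L_{-\alpha}$, $L_+=L_\alpha$ and $L_0=L_{1-\alpha}$, the last being identified with $L_{\alpha-1}$ by $e^{\ell-1}$. The condition on the ends holds by part (i) below.

\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] $L_\lambda\simeq B(M)[[t]]$ for all $\lambda\notin I$.
\item[(ii)] The type $B(M)$ and the diagrams of $M$ determine the system $(L_\lambda,e,f)$, and hence $\W(M)$, up to isomorphism.
\item[(iii)] For a weight module with finite-dimensional weight spaces, the same construction with $t=0$ gives a type for each coset without breaks and a diagram of vector spaces for each other coset. Two such modules are isomorphic if and only if these data are.
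\end{itemize}
\end{lemma}

\begin{proof}
A Jordan basis for $x$ over $\C(h)$ becomes a basis of $M$ after one polynomial is inverted. So (i) holds for all but finitely many $\lambda$. Away from the breaks $e$ is an isomorphism, and these isomorphisms connect each $\lambda\notin I$ to infinitely many weights. This proves (i). An isomorphism given at one weight of a coset without breaks, or on a diagram, extends uniquely to the whole coset along the invertible maps $e$. The extension commutes with $f$, because $f=\Delta_\lambda e^{-1}$ away from the breaks. This proves (ii) and (iii).
\end{proof}

\section{Standard modules}

\subsection{Jordan block families}\label{jordan}
Let $B$ be a type, with $c$ acting by \eqref{x}, and let $A$ be an operator on a finite-dimensional space $V$. Define modules $M_\pm(B)=B[h]$ and $M_0(A)=V[h]$ by
\begin{align*}
M_+(B):&\quad ev=v(h-1),&fv&=\tfrac14\big(c-(2h+1)^2\big)v(h+1),\\
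M_-(B):&\quad ev=\tfrac14\big(c-(2h-1)^2\big)v(h-1),&fv&=v(h+1),\\
M_0(A):&\quad ev=-(h-1+A)v(h-1),&fv&=(h+1-A)v(h+1).
\end{align*}
On $M_0(A)$ the Casimir element acts as $(2A-1)^2$. Put
$$\F_\pm(m)=\W(M_\pm(B_m)),\qquad \F_0(\beta,m)=\W(M_0(\beta+N_m)).$$
For $m=1$, the families $\F_\pm(1)$, $\F_0(\alpha,1)$ and $\F_0(1-\alpha,1)$ are the families $\F_\pm(\alpha)$, $\F_0^+(\alpha)$ and $\F_0^-(\alpha)$ of \cite{GNZ}.

The diagrams of these modules are visible from the formulas. Those of $M_\pm(B)$ are $D_\pm(B)$. In the nonintegral case, $M_0(\alpha+N_m)$ has $D_-(B_m)$ at $-\alpha$ and $D_+(B_m)$ at $\alpha-1$, and for $M_0(1-\alpha+N_m)$ the two are interchanged. In the singular case, for $y$ nilpotent, $M_0(\frac12-y)$ has $x=y^2$, and its diagram is isomorphic to $(g,g')=(t-y,\,-t-y)$.

\subsection{Strings and bands}
Let $\mathcal Q$ be the category of finite-dimensional nilpotent representations
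$$
Z:\qquad X\ \overset{i}{\underset{p}{\rightleftarrows}}\ V\ \overset{\pi}{\underset{q}{\rightleftarrows}}\ Y,\qquad \pi i=0,\quad pq=0,
$$
where $i:X\to V$ and $\pi:V\to Y$. The operators $P=ip$ and $Q=q\pi$ on $V$ satisfy $PQ=QP=0$. Define commuting operators $x,y$ by
$$x=P+Q,\quad y=Q-P\quad\text{on }V,\qquad x=pi,\quad y=-pi\quad\text{on }X.$$
They commute with $i$ and $p$, and $x^2=y^2$. We call $Z$ \emph{admissible} if $X\to V\to Y\to0$ is exact, and \emph{exact} if in addition $i$ is injective. Let $Z^*$ be obtained from $Z$ by the exchanges $X\leftrightarrow Y$, $i\leftrightarrow q$, $p\leftrightarrow\pi$.

\begin{definition}
Let $s=s_1\cdots s_n$ be a nonempty word in the letters $\sX,\sY$. The \emph{string} $S(s)$ has a basis $z_1,\dots,z_n\in V$, $w_1,\dots,w_n$, where
\begin{align*}
&w_j\in X,\quad pz_{j-1}=w_j,\quad iw_j=z_j&&\text{if }s_j=\sX,\\
&w_j\in Y,\quad \pi z_j=w_j,\quad qw_j=z_{j-1}&&\text{if }s_j=\sY.
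\end{align*}
Formulas that involve $z_0$ are omitted, and all other values are zero. If $s_n=\sX$, put $S^\circ(s)=S(s)/\C z_n$.

Suppose that $s$ contains both letters and is not a proper power, and let $\kappa\in\C\setminus\{0\}$, $r\ge1$. The \emph{band} $R(s,\kappa,r)$ is given by the same formulas, with every basis vector replaced by a copy of $\C^r$, and with the copy $z_0$ identified with the copy $z_n$ through $\kappa+N_r$.
\end{definition}

Let $s^*$ be the word $s$ read backwards with $\sX$ and $\sY$ exchanged. The bands $R_m=R(\sX^m\sY^m,-1,1)$ will play a special role. They are given by
\begin{equation}\label{Rm}
V=\C[P,Q]/(PQ,\,P^m+Q^m)=\C[x,y]/(x^m,\,y^2-x^2),\qquad X=PV,\quad Y=V/PV.
\end{equation}

\begin{proposition}\label{strings}
\begin{itemize}
\item[(i)] The indecomposable admissible objects of $\mathcal Q$ are the $S(s)$, the $S^\circ(s)$ and the $R(s,\kappa,r)$. They are pairwise nonisomorphic, except that the word of a band may be rotated. The $S(s)$ and the bands are exact, and the $S^\circ(s)$ are not.
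\item[(ii)] For $Z$ in this list, $Z^*$ is admissible only in the cases
$$R(s,\kappa,r)^*\simeq R(s^*,\kappa^{-1},r),\qquad S^\circ(s)^*\simeq S^\circ(s^*)\quad(s_1=\sY).$$
\item[(iii)] If $Z\in\mathcal Q$ is indecomposable and $\dim V=\dim X+\dim Y$, then $Z$ or $Z^*$ is exact.
\end{itemize}
\end{proposition}

\begin{proof}
Each object of $\mathcal Q$ is a module over the finite-dimensional string algebra obtained by killing all sufficiently long paths. By \cite[\S3]{BR}, the indecomposable modules over a string algebra are the string and band modules, and the only isomorphisms among them come from inverting a string and from rotating or inverting a band.

Call $p,i,q^{-1},\pi^{-1}$ the forward letters. They lead along $V\to X\to V$ and $V\to Y\to V$. Because $\pi i=pq=0$, a forward letter is never adjacent in a string to the inverse of a forward letter, and every composable sequence of forward letters is allowed. So strings up to inversion are the walks in the graph with edges $XV$ and $VY$. Bands are the primitive closed walks that visit both $X$ and $Y$, up to rotation.

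Band modules are exact. For a string module, $X\to V\to Y$ is exact at $V$ if and only if the walk does not start at $V$. The map $\pi$ is onto if and only if the walk does not end at $Y$, and $i$ is injective if and only if it does not end at $X$. This gives (i). The operation $*$ reverses a walk, exchanges $X$ and $Y$, and inverts the monodromy of a band. This gives (ii). Finally, a string has $\dim V=\dim X+\dim Y$ precisely when exactly one of its endpoints is $V$, which gives (iii).
\end{proof}

\subsection{The modules $M(Z)$}
In this subsection we are in the resonant case, $Z$ is admissible, and $A=\alpha+x$.

\begin{definition}
Let
$$M(Z)=\big\{(v,\xi)\in V[h]\oplus X^{I}:\ v(\mu+y)=i\xi_\mu\ \text{ for all }\mu\in I\big\}.$$
The element $h$ acts on $V[h]$ by multiplication and on $\xi_\mu$ by $\mu+y$. With $\xi_{\pm\alpha}=0$, define $e(v,\xi)=(v',\xi')$ and $f(v,\xi)=(v'',\xi'')$ by
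\begin{align*}
v'&=(h+\alpha-1-y)\,v(h-1),&\xi'_\mu&=(\mu+\alpha-1)\,\xi_{\mu-1},\\
v''&=-\frac{(h+1-A)(h+A)}{h+\alpha-y}\,v(h+1),&\xi''_\mu&=(\alpha-1-\mu)\,\xi_{\mu+1}+2p\,v(\mu+1+y).
\end{align*}
We put $\F(Z)=\W(M(Z))$.
\end{definition}

When $Z$ is exact, $M(Z)$ is simply the set of $v\in V[h]$ with $v(\mu+y)\in iX$ for all $\mu\in I$.

\begin{proposition}\label{model}
$M(Z)$ is an object of $\Mfg$ with generic type $(V,x)$, and it is free if and only if $Z$ is exact. Its diagram is isomorphic to the diagram $D(Z)$ given by
$$L_\pm=V[[t]],\qquad L_0=\{(v,\xi)\in V[[t]]\oplus X:\ v(y)=i\xi\},$$
where $t$ acts on $X$ as $y$, and
\begin{align*}
e_1v&=((t-y)v,\,0),&f_1(v,\xi)&=(x+t)(t-y)^{-1}v,\\
e_2(v,\xi)&=v,&f_2v&=((x-t)v,\,2p\,v(y)).
\end{align*}
\end{proposition}

\begin{proof}
At $h=y-\alpha$ the polynomial $(h+A)v(h+1)$ takes the value $2Qi\xi_{1-\alpha}=0$. Hence it is divisible by $h+\alpha-y$, and $v''$ is a polynomial. For $\mu\in I$ we have
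\begin{align*}
v'(\mu+y)&=(\mu+\alpha-1)\,v(\mu-1+y),\\
v''(\mu+y)&=(\alpha-1-\mu+2P)\Big(1+\frac{2Q}{\mu+\alpha}\Big)v(\mu+1+y).
\end{align*}
The first expression equals $i\xi'_\mu$. The second equals $i\xi''_\mu$: use $Qi=0$ if $\mu+1\in I$, and $PQ=0$ if $\mu=\alpha-1$. So $e$ and $f$ preserve $M(Z)$. The relations $[h,e]=e$ and $[h,f]=-f$ are clear. We also have
$$fe=-(h+1-A)(h+A),\qquad ef=-(h-A)(h-1+A).$$
On $v$ this is immediate. On $\xi_\mu$ we have $h=\mu-x$, and the two sides are $(\mu+\alpha)(\alpha-1-\mu+2x)$ in the first identity and $(\mu+\alpha-1)(\alpha-\mu+2x)$ in the second. Hence $[e,f]=2h$ and $c=(\ell+2x)^2$. The torsion submodule of $M(Z)$ is $(\ker i)^I$.

Completion is exact, so $L_\lambda=V[[t]]$ for $\lambda\notin I$, and $L_\mu$ is the displayed module $L_0$ for every $\mu\in I$. At the break $-\alpha$ the two maps are $e_1$ and $(\ell+x-t)f_1$. Between $\mu$ and $\mu+1$ in $I$, the map $e$ is multiplication by the unit $\mu+\alpha+t-y$. At the break $\alpha-1$ the maps are $(\ell+t-y)e_2$ and $(\ell+x+t)(\ell+t-y)^{-1}f_2$. Since $y$ commutes with the four maps of $D(Z)$, rescaling $L_+$ by a unit of $\OO[y]$ gives the required isomorphism.
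\end{proof}

\section{Decomposition of $\W(M)$}

\subsection{A normal form for diagrams}
For a type $V$, let $E=\End_{\C[x]}(V)$ and let $J$ be the radical of $E$. An element of $E$ lies in $J$ if and only if none of its matrix entries between blocks of equal size is invertible. Note that $x\in J$ and that $\End_{\OO[x]}(V[[t]])=E[[t]]$.

\begin{lemma}\label{split}
Every diagram is isomorphic to $D_-(B_-)\oplus D_+(B_+)\oplus D'$, where both ends of $D'$ equal $V[[t]]$ for a type $V$, and the maps $g,g'\in E[[t]]$ of $D'$ have constant terms in $J$.
\end{lemma}

\begin{proof}
The map $g$ becomes invertible once $t$ is inverted, so the two ends of a diagram $D$ have the same type. Suppose that the constant term of $g$ is not in the radical. Then there are $\OO[x]$-linear maps $j:B_m[[t]]\to L_-$ and $r:L_+\to B_m[[t]]$ with $rgj=1$. In the two-step case,
$$(j,\ e_1j,\ e_2e_1j):D_+(B_m)\to D,\qquad(re_2e_1,\ re_2,\ r):D\to D_+(B_m)$$
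are morphisms of diagrams whose composite is the identity. In the one-step case use $(j,gj)$ and $(rg,r)$. So $D_+(B_m)$ is a direct summand of $D$. The ends of the complement again have the form $B[[t]]$, by the Krull--Schmidt theorem for modules over the complete local rings $\OO[x]/(x^k)$. The same argument applies to $g'$ and $D_-(B_m)$. We conclude by induction on the rank of the ends.
\end{proof}

\begin{lemma}\label{linear}
Let $D'$ be as in Lemma \ref{split}. If $\varphi=x\pm t$, then $V=0$. If $\varphi=x^d-t^2$ with $d\in\{1,2\}$, then the identification of $L_+$ with $V[[t]]$ can be chosen so that
$$g=t-y,\qquad g'=-t-y,\qquad\text{where } y\in J\text{ and }y^2=x^d.$$
\end{lemma}

\begin{proof}
Write $g=\sum g_kt^k$ and $g'=\sum g'_kt^k$. In $(E/J)[[t]]$ we have $g'g=g'_1g_1t^2+\cdots$. If $\varphi=x\pm t$, this forces $E/J=0$, so $V=0$. If $\varphi=x^d-t^2$, it gives $g'_1g_1\equiv-1$ modulo $J$, so $g_1$ is invertible.

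The map
$$J\to J,\qquad a\mapsto-g_1^{-1}\Big(g_0+\sum_{k\ge2}g_ka^k\Big)$$
takes elements that are congruent modulo $J^r$ to elements that are congruent modulo $J^{r+1}$. As $J$ is nilpotent, it has a fixed point $y$. Then $\sum g_ky^k=0$, and therefore
$$g=\sum_{k\ge1}g_k(t^k-y^k)=u\,(t-y),\qquad u=\sum_{k\ge1}g_k\sum_{a+b=k-1}y^at^b.$$
Each coefficient of $u$ is a finite sum, because $y$ is nilpotent. The constant term of $u$ is congruent to $g_1$ modulo $J$, so $u$ is invertible. Changing the identification of $L_+$ by $u$, we may assume that $g=t-y$.

The map $\sum a_kt^k\mapsto\sum a_ky^k$ vanishes on $E[[t]](t-y)$. Applying it to $g'(t-y)=x^d-t^2$ gives $y^2=x^d$. Since $t-y$ is not a zero divisor, $g'=-t-y$.
\end{proof}

\begin{definition}\label{ZD}
For a two-step diagram $D$, define $Z(D)$ by
$$X=\coker e_1,\qquad V=\coker(e_2e_1),\qquad Y=\coker e_2.$$
The map $i$ is induced by $e_2$, the map $p$ by $\frac12f_2$, and the map $q$ by multiplication by $\frac12(x+t)$ on $L_+$. The map $\pi$ is the projection. If $D$ is the diagram of $M$, we write $Z(M)=Z(D)$.
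\end{definition}

The element $x+t$ kills $X$, and $x-t$ kills $Y$. It follows that these spaces are finite dimensional, that the maps are well defined, and that $\pi i=pq=0$. On $V$ we have $2P=x-t$ and $2Q=x+t$, and on $X$ we have $pi=x=-t$. So $Z(D)$ is admissible, the two meanings of $x$ agree on $V$ and $X$, and $t$ acts there as $y$.

Concretely, $X$ and $Y$ are the generalized eigenspaces of $h$ in $M/eM$ for the eigenvalues $1-\alpha$ and $\alpha$, and $V$ is the generalized $\alpha$-eigenspace in $M/e^{\ell+1}M$.

\begin{lemma}\label{twostep}
\begin{itemize}
\item[(i)] $Z(D_+(B))=0$, $Z(D_-(B_m))\simeq R_m$, and $Z(D(Z))\simeq Z$.
\item[(ii)] If $D'$ is a two-step diagram as in Lemma \ref{split}, then $D'\simeq D(Z(D'))$, and no $R_m$ is a direct summand of $Z(D')$.
\item[(iii)] $D(R_m)\simeq D_-(B_m)\oplus D_+(B_m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions and \eqref{Rm}.

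For (ii), Lemma \ref{linear} lets us assume that $L_\pm=V[[t]]$ and $e_2e_1=t-y$. The map $v\mapsto v(y)$ identifies $\coker(e_2e_1)$ with $V$, and $t$ with $y$. The map $e_1$ is injective, because $x+t$ is injective on $L_-$. Consider the map
$$L_0\to\{(v,\xi)\in V[[t]]\oplus X:\ v(y)=i\xi\},\qquad l\mapsto(e_2l,\ l+e_1L_-).$$
Both sides are extensions of $X$ by $L_-$, and the map induces the identity on $L_-$ and on $X$. So it is an isomorphism. By construction it carries $e_1,e_2,f_2$ to the maps of Proposition \ref{model}. The same then holds for $f_1$, since $e_1f_1=x+t$ and $e_1$ is injective.

By \eqref{Rm}, the middle space of $R_m$ is $B_m\oplus B_my$, and $y$ has a matrix entry equal to $1$ between these two blocks. Since $y\in J$ for $D'$, the band $R_m$ is not a summand of $Z(D')$.

The same matrix entry shows, as in the proof of Lemma \ref{split}, that $D(R_m)\simeq D_-(B_m)\oplus D''$. By (i) and a dimension count, $Z(D'')=0$. So $e_1$ and $e_2$ are onto in $D''$. As $e_2e_1$ is injective, both are bijective. The ends of $D''$ have type $B_m$, and (iii) follows.
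\end{proof}

\subsection{The decomposition theorem}

\begin{theorem}\label{main}
Let $M\in\Mfg$ be killed by a power of $c-\ell^2$.
\begin{itemize}
\item[(i)] In the nonintegral case, let $b_m$, $b'_m$, $b''_m$ be the numbers of Jordan blocks of size $m$ of $x$ in $B(M)$ and in the generalized eigenspaces of $h$ in $M/eM$ for $1-\alpha$ and $\alpha$, respectively. Put $k_m=\min(b'_m,b''_m)$ and $r_m=b_m-\max(b'_m,b''_m)$. Then $\W(M)$ is isomorphic to
$$\bigoplus_{m}\Big(\F_-(m)^{\oplus k_m}\oplus\F_0(\alpha,m)^{\oplus(b'_m-k_m)}\oplus\F_0(1-\alpha,m)^{\oplus(b''_m-k_m)}\oplus\F_+(m)^{\oplus r_m}\Big).$$
\item[(ii)] In the singular case, let $\nu_k$ be the number of Jordan blocks of size $k$ of $h$ on $M/eM$. Then
$$\W(M)\simeq\bigoplus_m\F_-(m)^{\oplus\nu_{2m}}\oplus\bigoplus_m\F_+(m)^{\oplus r_m}\oplus\bigoplus_{k\ \mathrm{odd}}\F_0(\tfrac12,k)^{\oplus\nu_k}.$$
\item[(iii)] In the resonant case, write $Z(M)\simeq\bigoplus_mR_m^{\oplus k_m}\oplus\bigoplus_jZ_j$, where the $Z_j$ are strings $S(s)$ or $S^\circ(s)$, or bands other than the $R_m$. Then
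$$\W(M)\simeq\bigoplus_m\F_-(m)^{\oplus k_m}\oplus\bigoplus_m\F_+(m)^{\oplus r_m}\oplus\bigoplus_j\F(Z_j).$$
\end{itemize}
In \textup{(ii)} and \textup{(iii)} the integers $r_m\ge0$ are determined by the requirement that the weight spaces outside $I$ have type $B(M)$. The module $M$ is always free in \textup{(i)} and \textup{(ii)}. In \textup{(iii)} it is free if and only if no $S^\circ(s)$ occurs.

Conversely, every finite direct sum of the modules listed in any one case is the weighting of an object of $\Mfg$.
\end{theorem}

\begin{proof}
In each case we show that $M$ has the same generic type and the same diagrams as the corresponding direct sum of modules from Section 2. Lemma \ref{local} then gives the isomorphism.

(i) By Lemmas \ref{split} and \ref{linear}, each of the two diagrams of $M$ has the form $D_-(B_-)\oplus D_+(B_+)$ with $B_-\oplus B_+\simeq B(M)$. The cokernel of $g$ has type $B_-$. So $B_-$ has $b'_m$ blocks of size $m$ at the break $-\alpha$, and $b''_m$ such blocks at the break $\alpha-1$. In particular $r_m\ge0$. By \S\ref{jordan}, the stated sum has the same data.

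(ii) The diagram of $M$ is $D_-(B_-)\oplus D_+(B_+)\oplus D'$. By Lemma \ref{linear}, $D'$ is the diagram of $M_0(\frac12-y)$ with $y\in J$ and $y^2=x$. A Jordan block of $y$ of size $2m$ would be $B_m\oplus B_m$ as a type, with an entry of $y$ equal to $1$. So all blocks of $y$ have odd size. The space $M/eM$ is the cokernel of $g$. The summand $D_-(B_m)$ contributes $\OO[x]/(x^m,x-t^2)=\OO/(t^{2m})$ to it, the summand $D_+(B_+)$ contributes nothing, and $D'$ contributes $V$ with $t$ acting as $y$. This gives the multiplicities.

(iii) By Lemmas \ref{split} and \ref{twostep}, the diagram of $M$ is $D_-(B_-)\oplus D_+(B_+)\oplus D(Z')$, where $Z'$ is admissible and has no summand $R_m$. Lemma \ref{twostep}(i) shows that $Z(M)$ is the direct sum of $Z'$ and one copy of $R_m$ for each block $B_m$ of $B_-$. By Krull--Schmidt, $B_-\simeq\bigoplus B_m^{\oplus k_m}$ and $Z'\simeq\bigoplus Z_j$. Now apply Propositions \ref{strings} and \ref{model}.

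The module $M$ is free exactly when all its completions are torsion free. This gives the assertions on freeness. The converse holds because every listed module is defined as a weighting and $\W$ is additive.
\end{proof}

\begin{remark}
The proof shows more than is stated. The whole system of completions of $M$ is isomorphic to that of the corresponding direct sum of the modules $M_\pm(B)$, $M_0(A)$ and $M(Z)$.
\end{remark}

\begin{corollary}\label{degreeone}
For $M\in\M$, the weighting $\W(M)$ is a direct sum of coherent families of degree $1$ if and only if $c$ acts on $M$ by a scalar.
\end{corollary}

\begin{proof}
If $\W(M)$ is such a sum, then $x=0$ on $B(M)$, and hence on the free module $M$. Conversely, let $x=0$. Then only blocks $B_1$ occur, and $J=0$, so $y=0$ in Lemma \ref{linear}. The remaining summands are $\F_0(\frac12,1)$ in the singular case, and $\F(S(\sX))\simeq\F_0(\alpha,1)$ and $\F(S(\sY))\simeq\F_0(1-\alpha,1)$ in the resonant case.
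\end{proof}

The second half of this proof recovers the decomposition of \cite[Theorem 2.11]{GNZ}.

\section{The image of the weighting functor}

By Lemma \ref{local}(iii), we have to compare diagrams modulo $t$. Write $\overline D_\pm(m)$ for $D_\pm(B_m)$ modulo $t$. These are indecomposable and pairwise nonisomorphic.

A one-step diagram with $t=0$ is a nilpotent representation of the cyclic quiver with two vertices. Such a representation is a direct sum of uniserial ones, and there are two uniserial representations of each length. The two of length $2m$ are $\overline D_\pm(m)$. In the singular case, $\F_0(\frac12,k)$ gives the sum of the two of length $k$.

\subsection{Representations of the Gelfand quiver}
A two-step diagram with $t=0$ is a \emph{Gelfand representation}. This means a finite-dimensional nilpotent representation $\Gamma=(\Gamma_-,\Gamma_0,\Gamma_+)$ with maps $e_1,f_1,e_2,f_2$ subject to $e_1f_1=f_2e_2$. Its \emph{mirror} $\iota\Gamma$ is obtained by the exchanges $\Gamma_-\leftrightarrow\Gamma_+$, $e_1\leftrightarrow f_2$, $f_1\leftrightarrow e_2$. For example, $\iota\overline D_\pm(m)\simeq\overline D_\mp(m)$.

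For $Z\in\mathcal Q$, define the Gelfand representation $G(Z)=(V,\,X\oplus Y,\,V)$ by
\begin{equation}\label{G}
\begin{aligned}
e_1v&=(pv,\pi v),&\qquad f_1(\xi,\eta)&=i\xi+q\eta,\\
f_2v&=(pv,-\pi v),&e_2(\xi,\eta)&=i\xi-q\eta.
\end{aligned}
\end{equation}
In the other direction, define $H(\Gamma)\in\mathcal Q$ by $V=\Gamma_-\oplus\Gamma_+$, $X=Y=\Gamma_0$, and
\begin{align*}
i&=(f_1,e_2),&p(a,b)&=\tfrac12(e_1a+f_2b),\\
q&=(f_1,-e_2),&\pi(a,b)&=\tfrac12(e_1a-f_2b).
\end{align*}

\begin{lemma}\label{fibre}
For admissible $Z$ we have $D(Z)/tD(Z)\simeq G(Z)$.
\end{lemma}

\begin{proof}
Every element of $L_0$ can be written uniquely as $(i\xi,\xi)+e_1w$ with $\xi\in X$ and $w\in V[[t]]$. Moreover
$$t(i\xi,\xi)=(iy\xi,y\xi)+e_1(i\xi),\qquad y\xi=-pi\xi.$$
So $L_0/tL_0$ is the quotient of $X\oplus V$ by the pairs $(-pi\xi,i\xi)$. By admissibility, the map $(\xi,w)\mapsto(\xi+pw,\pi w)$ identifies this quotient with $X\oplus Y$.

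Modulo $t$, the maps $f_1$ and $e_2$ send the class of $(\xi,w)$ to $i\xi+xw$ and $i\xi-yw$. These equal $i(\xi+pw)\pm q\pi w$. For $v\in V$, the elements $e_1v$ and $f_2v$ are the classes of $(0,v)$ and $(2pv,-v)$. This gives \eqref{G}.
\end{proof}

The following facts are the skew group algebra formalism of \cite{RR} in our situation.

\begin{lemma}\label{clifford}
\begin{itemize}
\item[(i)] $G(Z^*)\simeq G(Z)\simeq\iota G(Z)$ and $H(\Gamma)^*\simeq H(\Gamma)$.
\item[(ii)] $G(H(\Gamma))\simeq\Gamma\oplus\iota\Gamma$ and $H(G(Z))\simeq Z\oplus Z^*$.
\item[(iii)] Let $Z$ be indecomposable. If $Z\not\simeq Z^*$, then $G(Z)$ is indecomposable. If $Z\simeq Z^*$, then $G(Z)\simeq\Gamma\oplus\iota\Gamma$ with $\Gamma$ indecomposable.
\item[(iv)] If $\Gamma\simeq\iota\Gamma$, then $\Gamma\simeq G(Z)$ for some $Z\in\mathcal Q$.
\end{itemize}
\end{lemma}

\begin{proof}
The three isomorphisms in (i) are given by changing the sign on the right-hand copy of $V$, on $Y$, and on $\Gamma_+$, respectively. For (ii), use the coordinates $\xi+\eta$, $\xi-\eta$ on the middle space of $G(H(\Gamma))$, and the coordinates $\frac12(a+b)$, $\frac12(a-b)$ on the middle space of $H(G(Z))$. In these coordinates the two representations are the stated direct sums.

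For the rest, note that an automorphism of an indecomposable representation has a single eigenvalue. Its total trace is therefore nonzero.

(iii) Suppose that $G(Z)=\Gamma\oplus\Gamma'$ with both summands nonzero. By (ii), $H(\Gamma)$ is isomorphic to $Z$ or $Z^*$. Hence $\Gamma$ is indecomposable, $Z\simeq Z^*$ by (i), and $G(Z)\simeq G(H(\Gamma))\simeq\Gamma\oplus\iota\Gamma$. Conversely, an isomorphism $\theta:Z\to Z^*$ gives the automorphism
$$\big(\theta_V,\ (\xi,\eta)\mapsto(\theta_Y\eta,\theta_X\xi),\ -\theta_V\big)$$
of $G(Z)$. Its trace is zero, so $G(Z)$ is decomposable.

(iv) By (ii) and Krull--Schmidt, we may assume that $\Gamma$ is indecomposable. An isomorphism $\theta:\Gamma\to\iota\Gamma$ gives an automorphism of $H(\Gamma)$ that acts by $\theta_0$ on $X$, by $-\theta_0$ on $Y$, and by $(a,b)\mapsto(\theta_+b,\theta_-a)$ on $V$. Its trace is zero, so $H(\Gamma)=Z\oplus Z'$ with both summands nonzero. Then $G(Z)\oplus G(Z')\simeq\Gamma\oplus\Gamma$, and so $G(Z)\simeq\Gamma$.
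\end{proof}

Part (iii) refines Theorem \ref{main}(iii) to a decomposition into indecomposable weight modules. The part of $\F(Z_j)$ supported on $\alpha+\Z$ is indecomposable unless $Z_j\simeq Z_j^*$, and then it has two summands. Every other coset contributes one summand for each Jordan block of $x$ on $V$.

\subsection{Isomorphisms between weightings}

\begin{theorem}\label{iso}
Two finite direct sums of the modules listed in Theorem \ref{main} are isomorphic if and only if one is obtained from the other by reordering the summands and using the following isomorphisms.
\begin{itemize}
\item[(i)] In the nonintegral case, $\F_-(m)\oplus\F_+(m)\simeq\F_0(\alpha,m)\oplus\F_0(1-\alpha,m)$.
\item[(ii)] In the singular case, none.
\item[(iii)] In the resonant case, where the words of bands are taken up to rotation,
$$\F(R(s,\kappa,r))\simeq\F(R(s^*,\kappa^{-1},r)),\qquad\F(S^\circ(s))\simeq\F(S^\circ(s^*))\quad(s_1=\sY).$$
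\end{itemize}
\end{theorem}

\begin{proof}
In case (i), a direct sum determines, and is determined by, the multiplicities of $\overline D_\pm(m)$ at the two breaks. For fixed $m$, these multiplicities determine the multiplicities of the four families up to the stated exchange. In case (ii), the listed families involve pairwise disjoint sets of uniserial representations, so Krull--Schmidt applies.

In case (iii), the stated isomorphisms follow from Proposition \ref{strings}(ii) and Lemmas \ref{fibre} and \ref{clifford}(i), since $Z$ and $Z^*$ have the same type $(V,x)$. Conversely, the Gelfand representation of a direct sum has the form
$$\Gamma=\bigoplus_m\overline D_-(m)^{\oplus k_m}\oplus\bigoplus_m\overline D_+(m)^{\oplus r_m}\oplus G(Z),$$
where $Z$ is admissible and has no summand $R_m$. By Lemma \ref{twostep}(iii), $G(R_m)\simeq\overline D_-(m)\oplus\overline D_+(m)$. Applying $H$ and using $R_m^*\simeq R_m$, we get $H(\overline D_\pm(m))\simeq R_m$. Therefore
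$$H(\Gamma)\simeq\bigoplus_mR_m^{\oplus(k_m+r_m)}\oplus Z\oplus Z^*,$$
and $\Gamma$ determines $Z\oplus Z^*$. So it determines the indecomposable summands of $Z$ up to replacing some of them by their images under $*$. By Proposition \ref{strings}(ii), these replacements are the stated ones. They do not change $G(Z)$, so cancelling $G(Z)$ from $\Gamma$ determines $k_m$ and $r_m$.
\end{proof}

In particular, in the resonant case the $2^n$ words of length $n$ give pairwise nonisomorphic coherent families $\F(S(s))$ of degree $n$. For $n=1$ they are the two families $\F_0^\pm(\alpha)$ of \cite{GNZ}.

\begin{example}\label{rank2}
Let $\alpha=1$, $V=\C^2$ and $x=N_2$. For $\theta\in\C$, take $y=\theta x$ and $X=xV$. The resulting free module of rank $2$ is $M_\theta=\{v\in V[h]:v(0)\in xV\}$, with
$$ev=(h-\theta x)\,v(h-1),\qquad fv=-\frac{(h-x)(h+1+x)}{h+1-\theta x}\,v(h+1).$$
For $\theta=\pm1$, the representation $Z(M_\theta)$ is one of the strings $S(\sX\sY)$, $S(\sY\sX)$. Otherwise it is the band $R(\sX\sY,\kappa,1)$, where $\{\kappa,\kappa^{-1}\}=\{\frac{1-\theta}{1+\theta},\frac{1+\theta}{1-\theta}\}$. For $\theta,\theta'\ne\pm1$, Theorem \ref{iso} gives $\W(M_\theta)\simeq\W(M_{\theta'})$ if and only if $\theta'=\pm\theta$. So one generalized central character admits uncountably many weightings of degree $2$. Modules with a fixed central character give only finitely many in each degree.
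\end{example}

\subsection{A criterion for coherent families}

\begin{theorem}\label{image}
Let $\F$ be a coherent family killed by a power of $c-\ell^2$. Then $\F\simeq\W(M)$ for some $M\in\M$ if and only if the Jordan type of $c$ on $\F_\lambda$ is the same for all $\lambda\notin I$, and the following holds.
\begin{itemize}
\item[(i)] In the nonintegral case, every indecomposable summand of either diagram of $\F$ has even dimension.
\item[(ii)] In the singular case, there is no further condition.
\item[(iii)] In the resonant case, every indecomposable summand $\Gamma$ of the Gelfand representation of $\F$ satisfies
$$\dim\Gamma_-+\dim\Gamma_+=2\dim\Gamma_0,$$
and, unless it is one of the $\overline D_\pm(m)$, it occurs with the same multiplicity as $\iota\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
The condition on Jordan types is necessary by Lemma \ref{local}(i). Assume that it holds, and call the common type $B$. By Lemma \ref{local}(iii), it suffices to decide when the diagrams of $\F$ come from a free module.

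(i) The condition says that both diagrams are sums of the $\overline D_\pm(m)$. This is necessary by Theorem \ref{main}(i). If it holds, let $b'_m$ and $b''_m$ be the multiplicities of $\overline D_-(m)$ at the two breaks. The direct sum in Theorem \ref{main}(i) is then isomorphic to $\F$.

(ii) A uniserial representation of even length has the same type at both vertices. The two of length $2m+1$ have the types $(B_{m+1},B_m)$ and $(B_m,B_{m+1})$, where $B_0=0$. The differences $[B_{m+1}]-[B_m]$, $m\ge0$, are linearly independent in the free abelian group on the nonzero blocks. Since both vertices have type $B$, the two uniserial representations of each odd length occur equally often. So $\F$ is a direct sum of families $\F_\pm(m)$ and $\F_0(\frac12,k)$.

(iii) Suppose that $\F=\W(M)$ with $M$ free. Its Gelfand representation is a sum of representations $\overline D_\pm(m)$ and $G(Z)$, with $Z$ exact and indecomposable. The three spaces of each of these have equal dimension. The dimension condition now follows from Lemma \ref{clifford}(iii), and the multiplicity condition from Lemma \ref{clifford}(i).

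Conversely, assume both conditions and remove all summands $\overline D_\pm(m)$. What remains is isomorphic to its mirror. By Lemma \ref{clifford}(iv), it has the form $\bigoplus G(Z_j)$ with the $Z_j\in\mathcal Q$ indecomposable. The dimension condition gives $\dim V=\dim X+\dim Y$ for each $Z_j$. By Proposition \ref{strings}(iii) and Lemma \ref{clifford}(i), we may assume that each $Z_j$ is exact. Hence $\F$ is the weighting of a free module $M_-(B_-)\oplus M_+(B_+)\oplus\bigoplus M(Z_j)$.
\end{proof}

\begin{example}
The mirror condition does not follow from the others. Let $\Gamma_\pm=B_2$ and $\Gamma_0=\C a\oplus\C b$. Put
$$e_1(1)=a,\qquad f_2(1)=b,\qquad f_1(a)=f_1(b)=x,\qquad e_2(b)=x,$$
with all other values on basis vectors equal to zero. This representation is indecomposable and has dimension vector $(2,2,2)$. Taking the type $B_2$ on all other cosets gives a coherent family of degree $2$ that satisfies the conditions on Jordan types and dimensions. However, $e_2e_1=0$ and $f_1f_2\ne0$, so $\Gamma\not\simeq\iota\Gamma$. Also $\Gamma\not\simeq\overline D_\pm(2)$, because $x=0$ on $\Gamma_0$. This family is therefore not the weighting of a free module.
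\end{example}

\end{document}
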